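# Tame $G_\delta$-sets in the Hilbert cube and the additivity of measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh, Morayne, Rałowski and Żeberski bounded the cardinal characteristics of the $\sigma$-ideal $\sigma\mathcal G_0$ generated by the minimal dense $G_\delta$-subsets of the Hilbert cube. We determine all four in ZFC:
$$\operatorname{add}(\sigma\mathcal G_0)=\omega_1,\quad \operatorname{cov}(\sigma\mathcal G_0)=\operatorname{add}(\mathcal N),\quad \operatorname{non}(\sigma\mathcal G_0)=\operatorname{cof}(\mathcal N),\quad \operatorname{cof}(\sigma\mathcal G_0)=\mathfrak c,$$
where $\mathcal N$ is the Lebesgue null ideal. The first and last equalities hold for every proper topologically invariant $\sigma$-ideal with Borel base that contains a non-meager set. We also construct infinitely many maximal topologically invariant $\sigma$-ideals with Borel base. These results answer all six problems posed by those authors.

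## 1. Introduction

Let $\mathbb I=[0,1]$ and $Q=\mathbb I^\omega$. An *invariant $\sigma$-ideal* means a $\sigma$-ideal on $Q$ that is preserved by all homeomorphisms of $Q$, contains an uncountable set, and does not contain $Q$. Examples are the meager ideal $\mathcal M$ and the ideal $\sigma\mathcal D_0$ of countable-dimensional sets. An ideal has *Borel* (*analytic*) *base* if each of its members is contained in a Borel (analytic) member.

A dense $G_\delta$-set $T\subseteq Q$ is *minimal* if every dense $G_\delta$-subset of $Q$ contains $h(T)$ for some homeomorphism $h$ of $Q$. Let $\mathcal G_0$ be the family of these sets, and let $\sigma\mathcal G_0$ be the $\sigma$-ideal it generates.

### Previous results

Banakh and Repovš [BR] identified $\mathcal G_0$ with the family of dense tame $G_\delta$-sets. Banakh, Morayne, Rałowski and Żeberski [BMRZ, Theorems 1.3, 1.6 and Corollary 1.7] proved that every invariant $\sigma$-ideal $\mathcal I\not\subseteq\mathcal M$ with analytic base contains $\sigma\mathcal G_0$ and satisfies
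$$\omega_1\le\operatorname{add}(\mathcal I)\le\operatorname{cov}(\mathcal I)\le\operatorname{cov}(\sigma\mathcal G_0)\le\operatorname{add}(\mathcal M),$$
$$\operatorname{cof}(\mathcal M)\le\operatorname{non}(\sigma\mathcal G_0)\le\operatorname{non}(\mathcal I)\le\operatorname{cof}(\mathcal I)\le\mathfrak c.$$
They also showed that $\mathcal M$ is maximal among invariant $\sigma$-ideals with Borel base. I know of no later improvement of these bounds and no other previously known maximal ideal of this kind.

### New results

**Theorem A.** *We have $\operatorname{cov}(\sigma\mathcal G_0)=\operatorname{add}(\mathcal N)$ and $\operatorname{non}(\sigma\mathcal G_0)=\operatorname{cof}(\mathcal N)$.*

*More generally, let $G$ be a dense $G_\delta$-subset of $\mathbb I$ and let $G^\omega\subseteq X\subseteq Q$. The least number of members of $\sigma\mathcal G_0$ that cover $X$ is $\operatorname{add}(\mathcal N)$. The least size of a subset of $X$ not in $\sigma\mathcal G_0$ is $\operatorname{cof}(\mathcal N)$.*

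Thus $\operatorname{add}(\mathcal N)$ has a purely topological description. It is the least $\kappa$ such that, for every comeager $D\subseteq Q$, some $\kappa$ images of $D$ under homeomorphisms of $Q$ cover $Q$.

**Theorem B.** *Let $\mathcal I\not\subseteq\mathcal M$ be an invariant $\sigma$-ideal with analytic base. Then*
$$\operatorname{add}(\mathcal I)=\omega_1,\qquad \operatorname{cov}(\mathcal I)\le\operatorname{add}(\mathcal N),\qquad \operatorname{non}(\mathcal I)\ge\operatorname{cof}(\mathcal N).$$
*If $\mathcal I$ has Borel base, then also $\operatorname{cof}(\mathcal I)=\mathfrak c$.*

Following [BMRZ], call a closed set $A\subseteq Q$ a *homological $Z_\omega$-set* if $A\times\{0\}$ is a $Z$-set in $Q\times[-1,1]$. Let $\mathcal B$ consist of the Borel sets $B\subseteq Q$ such that the closure of every connected subset of $B$ is a homological $Z_\omega$-set. Let $\sigma\mathcal B$ be the $\sigma$-ideal generated by $\mathcal B$.

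**Theorem C.** *There are pairwise distinct ideals $\mathcal I_p$, indexed by $0$ and the primes, each of which is maximal among invariant $\sigma$-ideals with Borel base. They satisfy $\sigma\mathcal D_0\subseteq\sigma\mathcal B\subsetneq\mathcal I_p$. In particular, none of them equals $\mathcal M$.*

The problems of [BMRZ], numbered as in the arXiv version, are answered as follows.

| Problem | Answer |
|---|---|
| 6.1. Does $\sigma\mathcal G_0$ have $\operatorname{add}=\operatorname{cov}=\omega_1$ and $\operatorname{non}=\operatorname{cof}=\mathfrak c$? | Yes for add and cof; independent of ZFC for cov and non |
| 6.2. Is $\operatorname{cov}(\sigma\mathcal G_0)=\mathfrak c$ under MA or PFA? | Yes |
| 6.3. Is $\sigma\mathcal G_0=\sigma\mathcal D_0$? | No: $(\mathbb I\setminus\mathbb Q)^\omega\notin\sigma\mathcal G_0$ |
| 6.4. Is $G^\omega\in\sigma\mathcal G_0$ for some dense $G_\delta$-set $G\subseteq\mathbb I$? | No |
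| 6.5. Is $\mathcal M$ the only maximal invariant $\sigma$-ideal with Borel base? | No |
| 6.6. Is $\sigma\mathcal B$ maximal? | No |

Theorem A also answers Problems 1 and 2 of [BR].

## 2. Quoted facts

We use the metric $d(x,y)=\max_i2^{-i}|x_i-y_i|$ and write $\mathcal H(Q)$ for the Polish group of homeomorphisms of $Q$. "Almost all" means all but finitely many. The set $\limsup_m A_m$ consists of the points lying in infinitely many $A_m$.

**(F1) Tame sets.** A family of non-empty open subsets of $Q$ is *tame* if:

- for each $\varepsilon>0$, only finitely many members have diameter at least $\varepsilon$;
- any two distinct members $U,V$ satisfy $\overline U\cap\overline V=\emptyset$, or $\overline U\subseteq V$, or $\overline V\subseteq U$.

By [BR, Proposition 2 and Theorem 4], a dense $G_\delta$-set belongs to $\mathcal G_0$ if and only if it is the set of points lying in infinitely many members of some tame family of *tame open balls*.

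We need only one fact about tame open balls, also used in [BMRZ, §5]. They include the boxes
$$V_0\times\dots\times V_n\times\mathbb I\times\mathbb I\times\cdots,$$
where each $V_i$ is a non-empty interval $[0,a)$, $(b,1]$ or $(a,b)$ with $a,b\in(0,1)$, and $V_n$ is of one of the first two kinds. The boundary of such a box is a bicollared copy of $\mathbb I^n\times Q$.

**(F2) Slaloms.** Let $w:\omega\to\omega\setminus\{0\}$ tend to infinity. A *$w$-slalom* is a sequence $\varphi$ of sets with $|\varphi(k)|\le w(k)$. It *captures* a function $g$ if $g(k)\in\varphi(k)$ for almost all $k$. By Bartoszyński's theorem (see [BJ, §2.3] or [Bl, §5]):

- $\operatorname{add}(\mathcal N)$ is the least size of a subset of $\omega^\omega$ not captured by a single $w$-slalom;
- $\operatorname{cof}(\mathcal N)$ is the least number of $w$-slaloms needed to capture all members of $\omega^\omega$.

Below, "slalom" means $w$-slalom with $w(k)=(k+1)^2$. There is a family of $\operatorname{cof}(\mathcal N)$ slaloms such that each countable set $\{g_j:j\in\omega\}$ is captured by one of them. To see this, apply the theorem with width $k+1$ to the functions $k\mapsto(g_0(k),\dots,g_k(k))$.

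**(F3) $Z$-sets.** A closed set $E\subseteq Q$ is a *$Z$-set* if the identity is a uniform limit of continuous maps $Q\to Q\setminus E$. Points are $Z$-sets, and the complement of a $Z$-set is contractible. Every continuous map of a metrizable compactum into $Q$ can be approximated by embeddings onto $Z$-sets. A homeomorphism between $Z$-sets that is close to the inclusion extends to a homeomorphism of $Q$ close to the identity. See [Ch], in particular Theorems 11.1 and 11.2.

It follows that $\{h\in\mathcal H(Q):h(E)\cap E'=\emptyset\}$ is open and dense for any $Z$-sets $E,E'$. By the Baire theorem, *if $E$ is a countable union of $Z$-sets, then $h(E)\cap E=\emptyset$ for some $h\in\mathcal H(Q)$.*

## 3. From points to slaloms

For $n\ge1$ and a non-degenerate closed interval $J\subseteq(0,1)$ of length $|J|$, put
$$K(n,J)=\bigcup_{r<n}\frac{r+J}{n},\qquad W(n,J)=\{x\in Q:x_i\notin K(n,J)\text{ for all }i\le n\}.$$

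**Lemma 3.1.** *If $n_{m+1}\ge4n_m/|J_m|$ for all $m$, then $\limsup_mW(n_m,J_m)$ is contained in a member of $\mathcal G_0$.*

*Proof.* Put $K_m=K(n_m,J_m)$. Each component $C$ of $K_m$ has length at least $4/n_{m+1}$. We can therefore choose three components $C^-<C^\circ<C^+$ of $K_{m+1}$ inside $C$. Let $c(C)$ be the unique common point of the chain
$$C\supseteq C^\circ\supseteq C^{\circ\circ}\supseteq\cdots,$$
and put $C'=[c(C^-),c(C^+)]$. Then $C^\circ\subseteq\operatorname{int}C'$ and $C'\subseteq C$. Let $K'_m\subseteq K_m$ be the union of the intervals $C'$ over the components $C$ of $K_m$.

For every term $D$ of the chain above, $c(C)\in D^\circ\subseteq\operatorname{int}D'$. Applying this to the chains starting at $C^-$ and $C^+$ gives:
$$\text{for }l>m,\text{ the endpoints of the components of }K'_m\text{ lie in }\operatorname{int}K'_l. \tag{1}$$

Let $\mathcal T_m$ be the finite family of boxes $V_0\times\dots\times V_{n_m}\times\mathbb I\times\cdots$ such that:

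- $V_i$ is a component of $\mathbb I\setminus K'_m$ for $i<n_m$;
- $V_{n_m}$ is one of the two components of the complement in $\mathbb I$ of the leftmost interval of $K'_m$.

These are tame open balls with pairwise disjoint closures. Their diameters are at most $\max(2/n_m,2^{-n_m})$, and their union $O_m$ contains $W(n_m,J_m)$.

Let $U\in\mathcal T_m$ and $V\in\mathcal T_l$ with $m<l$. Every $x\in\partial U$ has a coordinate $x_i$, with $i\le n_m<n_l$, which is an endpoint of a component of $K'_m$. By (1), $x\notin\overline V$. Since $\overline V$ is connected, either $\overline V\subseteq U$ or $\overline V\cap\overline U=\emptyset$. Thus $\bigcup_m\mathcal T_m$ is tame.

The set $O_m$ contains every point whose first $n_m+1$ coordinates are multiples of $1/n_m$. Hence each $\bigcup_{m\ge l}O_m$ is open and dense, and $\limsup_mO_m$ is a dense $G_\delta$-set. It belongs to $\mathcal G_0$ by (F1). ∎

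Fix pairwise disjoint non-degenerate closed intervals $J_s\subseteq(0,1)$, indexed by $s\in\omega^{<\omega}$. For $x\in Q$ and $n\ge1$ put
$$S_x(n)=\{s\in\omega^{<\omega}:x\notin W(n,J_s)\}.$$
For fixed $n$, the sets $K(n,J_s)$ are pairwise disjoint and miss $0$. Therefore
$$|S_x(n)|\le|\{i\le n:x_i\ne0\}|\le n+1. \tag{2}$$
This use of shifted grids, with each point missed by only a few of them, goes back to Kolmogorov and Ostrand.

**Proposition 3.2.** *There are sets $A_g\in\sigma\mathcal G_0$, for $g\in\omega^\omega$, and slaloms $\varphi_x$, for $x\in Q$, such that $\varphi_x$ captures $g$ whenever $x\notin A_g$.*

*Proof.* Put
$$\varphi_x(k)=\{s(k):s\in S_x(n)\text{ for some }1\le n\le k,\text{ and }k<|s|\}.$$
By (2), this is a slalom.

Given $g$, choose $1\le n_0<n_1<\cdots$ recursively so that
$$n_{m+2}\ge\frac{4n_m}{|J_{g\restriction n_{m+1}}|}.$$
Let $A_g=\limsup_mW(n_m,J_{g\restriction n_{m+1}})$. Apply Lemma 3.1 separately to the even and the odd indices. This shows that $A_g$ is covered by two members of $\mathcal G_0$.

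If $x\notin A_g$, then $g\restriction n_{m+1}\in S_x(n_m)$ for almost all $m$. For every such $m$, we have $g(k)\in\varphi_x(k)$ whenever $n_m\le k<n_{m+1}$. ∎

## 4. From slaloms to points

Throughout this section, $G$ is a dense $G_\delta$-subset of $\mathbb I$.

**Lemma 4.1.** *For each $\eta>0$ there are continuous maps $h_0,h_1:\mathbb I\to\mathbb I$, uniformly within $\eta$ of the identity, such that for every $u\in\mathbb I$ at least one of $h_0(u),h_1(u)$ lies in $G$.*

*Proof.* Write $\mathbb I\setminus G$ as an increasing union of closed nowhere dense sets $N_j$. The paths that miss $N_j\times N_j$ form an open subset of $C(\mathbb I,\mathbb I^2)$.

This subset is dense. Approximate a given path by a polygonal path with short edges and vertices in $(\mathbb I\setminus N_j)^2$. Then replace each edge by a horizontal and a vertical segment. On each new segment, one coordinate is constant and outside $N_j$.

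By the Baire theorem, some path $(h_0,h_1)$ within $\eta$ of $u\mapsto(u,u)$ misses $(\mathbb I\setminus G)^2$. ∎

Put $\varepsilon_n=2^{-2^{n+1}}$. The next lemma adapts the classical fixed-point proof that $Q$ is strongly infinite-dimensional. It applies even when $G^\omega$ is zero-dimensional.

**Lemma 4.2.** *For each $n$, let $\mathcal U_n$ be a finite disjoint family of non-empty compact subsets of $Q$ of diameter less than $\varepsilon_n$. Then $\bigcup_n\mathcal U_n$ does not cover $G^\omega$.*

*Proof.* Choose a decreasing sequence $\eta_n\in(0,1/4)$ such that distinct members of $\mathcal U_n$ are at distance greater than $2\eta_n$. Let $h_{i,0},h_{i,1}$ be given by Lemma 4.1 for $\eta_i$. For $t\in2^\omega$ define
$$H_t(x)=\big(h_{i,t(i)}(x_i)\big)_{i\in\omega}.$$
The map $(t,x)\mapsto H_t(x)$ is continuous. For each $x\in Q$ there is $t$ with $H_t(x)\in G^\omega$.

For $s\in2^n$ and $U\in\mathcal U_n$, consider the compact set
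$$U^s=\{x\in Q:H_t(x)\in U\text{ for some }t\in2^\omega\text{ extending }s\}.$$
If $t,t'$ both extend $s$, then $d(H_t(x),H_{t'}(x))\le2\eta_n$. So, for fixed $s$, the sets $U^s$ with $U\in\mathcal U_n$ are pairwise disjoint.

Choose a bijection $s\mapsto i(s)$ from $2^{<\omega}$ onto the positive integers, with $2^n\le i(s)<2^{n+1}$ when $|s|=n$. Fix $s\in2^n$ and put $i=i(s)$. No set $U^s$ meets both faces $\{x_i=0\}$ and $\{x_i=1\}$. Otherwise $U$ would contain points $y,y'$ with $y_i\le1/4$ and $y'_i\ge3/4$, giving
$$\operatorname{diam}U\ge2^{-i-1}\ge\varepsilon_n.$$

By Urysohn's lemma there is a continuous $f_i:Q\to\mathbb I$ that equals $1$ on those $U^s$ which meet $\{x_i=0\}$, and equals $0$ on the other $U^s$. Then $f_i(x)\ne x_i$ for every $x\in U^s$ and every $U\in\mathcal U_n$.

Put $f_0=0$. By the Schauder theorem, the map $(f_i)_{i\in\omega}:Q\to Q$ has a fixed point $x$. This point lies in no $U^s$. Choose $t$ with $H_t(x)\in G^\omega$. If $H_t(x)\in U\in\mathcal U_n$, then $x\in U^{t\restriction n}$, which is impossible. So $H_t(x)$ is not covered. ∎

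**Proposition 4.3.** *There are functions $g_T\in\omega^\omega$, for $T\in\mathcal G_0$, and points $x_\varphi\in G^\omega$, for slaloms $\varphi$, such that $x_\varphi\notin T$ whenever $\varphi$ captures $g_T$.*

*Proof.* Put $N_k=\sum_{j\le k}(j+1)^2$, $N_{-1}=0$ and $\delta_k=\varepsilon_{N_k}$. Fix a countable base of $Q$, and call a non-empty finite union of closures of basic sets *elementary*.

Let $\mathfrak F_k$ be the set of finite, possibly empty, disjoint families of elementary sets of diameter less than $\delta_k$. This set is countably infinite. We identify it with $\omega$ in the $k$-th coordinate of functions and slaloms.

Given $T\in\mathcal G_0$, take a tame family $\mathcal T$ representing $T$ as in (F1). Put
$$\mathcal T^k=\{U\in\mathcal T:\delta_{k+1}\le\operatorname{diam}U<\delta_k\}.$$
Each $\mathcal T^k$ is finite, and almost all members of $\mathcal T$ belong to some $\mathcal T^k$. The inclusion-maximal members of $\mathcal T^k$ have pairwise disjoint closures. Enlarging these closures slightly gives a family $g_T(k)\in\mathfrak F_k$ that covers $\bigcup\mathcal T^k$. Consequently,
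$$T\subseteq\limsup_k\bigcup g_T(k). \tag{3}$$

Given a slalom $\varphi$ with $\varphi(k)\subseteq\mathfrak F_k$, list the members of $\varphi(k)$ as $\mathcal U_n$ for $N_{k-1}\le n<N_k$, padding with empty families. For these $n$ we have $\delta_k<\varepsilon_n$. Lemma 4.2 gives $x_\varphi\in G^\omega$ that is covered by none of the families $\mathcal U_n$.

If $\varphi$ captures $g_T$, then $x_\varphi\notin\bigcup g_T(k)$ for almost all $k$. By (3), $x_\varphi\notin T$. ∎

**Proof of Theorem A.** We use (F2) throughout.

Take $F\subseteq\omega^\omega$ of size $\operatorname{add}(\mathcal N)$ that is not captured by a single slalom. By Proposition 3.2, the sets $A_g$, $g\in F$, cover $Q$.

Conversely, the union of fewer than $\operatorname{add}(\mathcal N)$ members of $\sigma\mathcal G_0$ is covered by fewer than $\operatorname{add}(\mathcal N)$ sets $T\in\mathcal G_0$. One slalom $\varphi$ captures all the corresponding functions $g_T$. The point $x_\varphi\in G^\omega$ lies outside the union. This proves the covering assertion.

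If $Y\subseteq Q$ and $|Y|<\operatorname{cof}(\mathcal N)$, some $g$ is captured by none of the $\varphi_x$, $x\in Y$. Then $Y\subseteq A_g$, so $Y\in\sigma\mathcal G_0$.

Conversely, let $\Phi$ be a family of $\operatorname{cof}(\mathcal N)$ slaloms such that each countable set of functions is captured by a member of $\Phi$. By Proposition 4.3, the set $\{x_\varphi:\varphi\in\Phi\}\subseteq G^\omega$ is not covered by countably many members of $\mathcal G_0$. ∎

## 5. Additivity and cofinality

Consider the compact metrizable space $\mathcal R=\prod_m\mathcal P(2^m)$. Call $\mathcal A\subseteq\mathcal R$ *wide* if there is $w:\omega\to\omega$ tending to infinity such that each $R\in\mathcal A$ satisfies $|R(m)|\ge w(m)$ for almost all $m$.

A union of fewer than $\mathfrak b$ wide sets is wide. Indeed, given witnesses $w_\alpha$, choose $f_\alpha$ such that $w_\alpha(m)\ge k$ for all $m\ge f_\alpha(k)$. Let $f$ be strictly increasing and eventually dominate every $f_\alpha$. Then put $w(m)=k$ for $f(k)\le m<f(k+1)$. In particular, countable unions of wide sets are wide.

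The next proof uses a kernel argument familiar from Hurewicz-type dichotomies.

**Lemma 5.1.** *If $\mathcal A\subseteq\mathcal R$ is analytic and not wide, then the set*
$$Y=\{t\in2^\omega:\text{for every }R\in\mathcal A,\ \ t\restriction m\in R(m)\text{ for almost all }m\}$$
*is countable.*

*Proof.* Let $\psi:\omega^\omega\to\mathcal A$ be a continuous surjection. Remove from $\omega^\omega$ all basic open sets whose image is wide. The removed set has wide image. Hence the remaining closed set $Z$ is non-empty, and no non-empty relatively open subset of $Z$ has wide image.

Let $V$ range over a countable base of non-empty open subsets of $Z$. Since $\psi(V)$ is not wide, the function $m\mapsto\min_{z\in V}|\psi(z)(m)|$ does not tend to infinity. Choose $k\in\omega$, integers $m_0<m_1<\cdots$ and points $z_j\in V$ with $|\psi(z_j)(m_j)|\le k$. Put
$$F_V=\{t\in2^\omega:t\restriction m_j\in\psi(z_j)(m_j)\text{ for almost all }j\}.$$
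Then $|F_V|\le k$, because $k+1$ distinct sequences have distinct restrictions to $m_j$ for large $j$.

Suppose $t\notin\bigcup_VF_V$. For every $l$, the set
$$\{z\in Z:t\restriction m\notin\psi(z)(m)\text{ for some }m\ge l\}$$
is open in $Z$ and meets every $V$. By the Baire theorem, some $z$ belongs to all these sets. Then $\psi(z)$ witnesses $t\notin Y$. Thus $Y\subseteq\bigcup_VF_V$. ∎

Choose positive integers $n_m$ with $n_{m+1}\ge4n_m/|J_s|$ for all $s\in2^m$. For $t\in2^\omega$ and $x\in Q$, put
$$T_t=\limsup_mW(n_m,J_{t\restriction m}),\qquad R_x(m)=S_x(n_m)\cap2^m.$$
By Lemma 3.1, $T_t\in\sigma\mathcal G_0$. Each set $\{x:s\in R_x(m)\}$ is closed, so $x\mapsto R_x$ is a Borel map from $Q$ to $\mathcal R$. Moreover,
$$x\notin T_t\iff t\restriction m\in R_x(m)\text{ for almost all }m. \tag{4}$$

**Proposition 5.2.** *Suppose $B\subseteq Q$ contains $T_t$ for uncountably many $t$. Assume that $B$ is Borel, or that $B$ is analytic and $\mathfrak b>\omega_1$. Then $Q=B\cup h(B)$ for some $h\in\mathcal H(Q)$.*

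*Proof.* By (4) and Lemma 5.1, the set $\{R_x:x\in A\}$ is wide for every Borel $A\subseteq Q\setminus B$. Every coanalytic set is a union of $\omega_1$ Borel sets. So under either hypothesis, $\{R_x:x\in Q\setminus B\}$ is wide.

Let $w$ witness this. Then $Q\setminus B\subseteq E=\bigcup_lE_l$, where
$$E_l=\{x\in Q:|R_x(m)|\ge w(m)\text{ for all }m\ge l\}.$$
Each $E_l$ is closed. By (2), it contains no point with only finitely many non-zero coordinates. The truncation maps $x\mapsto(x_0,\dots,x_k,0,0,\dots)$ therefore show that $E_l$ is a $Z$-set.

By (F3), there is $h\in\mathcal H(Q)$ with $E\cap h(E)=\emptyset$. Then $B\cup h(B)=Q$. ∎

**Proof of Theorem B.** By [BMRZ, Theorem 1.3], $\sigma\mathcal G_0\subseteq\mathcal I$. Theorem A thus gives $\operatorname{cov}(\mathcal I)\le\operatorname{add}(\mathcal N)$ and $\operatorname{non}(\mathcal I)\ge\operatorname{cof}(\mathcal N)$.

If $\mathfrak b=\omega_1$, then
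$$\omega_1\le\operatorname{add}(\mathcal I)\le\operatorname{cov}(\mathcal I)\le\operatorname{add}(\mathcal N)\le\mathfrak b=\omega_1.$$
If $\mathfrak b>\omega_1$, Proposition 5.2 shows that no analytic member of $\mathcal I$ contains $T_t$ for uncountably many $t$. So the union of the $T_t$ over any $\omega_1$ indices is outside $\mathcal I$. In both cases $\operatorname{add}(\mathcal I)=\omega_1$.

Suppose $\mathcal I$ has Borel base. By Proposition 5.2, each member of $\mathcal I$ contains $T_t$ for only countably many $t$. Every base of $\mathcal I$ therefore has size at least $\mathfrak c$. The Borel members form a base of size at most $\mathfrak c$. ∎

## 6. Maximal invariant ideals

Fix a field $\mathbb F$. We use singular homology and cohomology with coefficients in $\mathbb F$. For closed $K\subseteq Q$, write $H_*(Q|K)=H_*(Q,Q\setminus K)$, and likewise for cohomology. Put
$$\mathbb P_{\mathbb F}=\{K\subseteq Q\text{ closed}:H_*(Q|K)\ne0\}.$$
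Since $\mathbb F$ is a field, the condition is equivalent to $H^*(Q|K)\ne0$. The family $\mathbb P_{\mathbb F}$ is invariant under homeomorphisms and contains $Q$. By (F3), it contains neither the empty set nor any singleton.

### 6.1. Shrinking and intersecting

The first lemma is the irreducible-barrier argument of Banakh and Cauty [BC].

**Lemma 6.1.** *Every $K\in\mathbb P_{\mathbb F}$ contains members of $\mathbb P_{\mathbb F}$ of arbitrarily small diameter. For every $B\in\mathcal B$, the set $K\setminus B$ also contains a member of $\mathbb P_{\mathbb F}$.*

*Proof.* Fix $0\ne a\in H_k(Q|K)$. Singular chains have compact supports, so Zorn's lemma gives a minimal closed $L\subseteq K$ such that the image of $a$ in $H_k(Q|L)$ is non-zero. The set $L$ has more than one point.

We claim that every closed $S\subseteq L$ with $L\setminus S$ disconnected belongs to $\mathbb P_{\mathbb F}$. There are proper closed subsets $L_1,L_2$ of $L$ with union $L$ and intersection $S$. Consider the Mayer–Vietoris sequence
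$$H_{k+1}(Q|S)\to H_k(Q|L)\to H_k(Q|L_1)\oplus H_k(Q|L_2).$$
By minimality, the second map kills the image of $a$. Hence $H_{k+1}(Q|S)\ne0$, proving the claim.

Every non-empty relatively open $W\subseteq L$ now contains a member of $\mathbb P_{\mathbb F}$. Indeed, choose a non-empty relatively open $W'$ with $\overline{W'}\subseteq W$ and $\overline{W'}\ne L$, and take its boundary in $L$. This proves the first assertion. It also proves the second when $B\cap L$ is not dense in $L$.

Suppose $B\cap L$ is dense in $L$. If it were connected, $L\times\{0\}$ would be a $Z$-set in $Q\times[-1,1]$. By (F3) and the Künneth formula, this would give $H_*(Q|L)=0$, a contradiction.

Thus $B\cap L$ is a union of two non-empty separated sets $B_1,B_2$. The closed set
$$S=\{x\in L:d(x,B_1)=d(x,B_2)\}$$
misses $B$ and disconnects $L$. By the claim, $S\in\mathbb P_{\mathbb F}$. ∎

We shall use the following two observations.

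**(a)** If $0\ne\alpha\in H^k(Q|K)$, there is an open set $U$, depending on finitely many coordinates, such that $\overline U\cap K=\emptyset$ and $\alpha$ has non-zero restriction to $(Q,U)$. To obtain $U$, take a relative cycle on which $\alpha$ is non-zero. Cover the support of its boundary by finitely many basic open boxes whose closures miss $K$.

**(b)** Suppose the open sets $U,V$ depend on disjoint finite sets of coordinates. If $\alpha\in H^k(Q,U)$ and $\beta\in H^l(Q,V)$ are non-zero, then $\alpha\smile\beta\ne0$ in $H^{k+l}(Q,U\cup V)$. Indeed, after splitting $Q$ as a product of two cubes, this is a cross product of non-zero classes over a field.

**Lemma 6.2.** *If $K,L\in\mathbb P_{\mathbb F}$, then $g(K)\cap L\in\mathbb P_{\mathbb F}$ for all $g$ in some non-empty open subset of $\mathcal H(Q)$.*

*Proof.* Choose non-zero classes $\alpha\in H^k(Q|K)$ and $\beta\in H^l(Q|L)$, with corresponding sets $U,V$ as in (a). Let $\tau$ be a permutation of coordinates such that $\tau(U)$ and $V$ depend on disjoint finite sets of coordinates.

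For $g$ sufficiently close to $\tau$, the straight-line homotopy between $g^{-1}$ and $\tau^{-1}$ maps $\tau(U)$ into $Q\setminus K$. Hence $(g^{-1})^*\alpha$ and $(\tau^{-1})^*\alpha$ have the same non-zero restriction to $(Q,\tau(U))$. By (b), the class
$$(g^{-1})^*\alpha\smile\beta\in H^{k+l}(Q|g(K)\cap L)$$
has non-zero restriction to $(Q,\tau(U)\cup V)$. It is therefore non-zero. ∎

### 6.2. The ideals

Give $\mathbb P_{\mathbb F}$ the discrete topology. Let $\Omega\subseteq\mathbb P_{\mathbb F}^{\,\omega}$ consist of the sequences $K_0\supseteq K_1\supseteq\cdots$ with diameters tending to $0$. It is a $G_\delta$-subset, hence completely metrizable. The map $\pi:\Omega\to Q$ sending $(K_n)$ to the unique point of $\bigcap_nK_n$ is continuous. Define
$$\mathcal I_{\mathbb F}=\{A\subseteq Q:A\subseteq B\text{ for some Borel }B\text{ with }\pi^{-1}(B)\text{ meager in }\Omega\}.$$

**Proposition 6.3.** *The family $\mathcal I_{\mathbb F}$ is maximal among invariant $\sigma$-ideals with Borel base, and $\sigma\mathcal D_0\subseteq\sigma\mathcal B\subseteq\mathcal I_{\mathbb F}$. A closed set belongs to $\mathcal I_{\mathbb F}$ if and only if it contains no member of $\mathbb P_{\mathbb F}$.*

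*Proof.* For $K\in\mathbb P_{\mathbb F}$, let $\Omega_K=\{(K_n)\in\Omega:K_0\subseteq K\}$. This set is open, and it is non-empty by Lemma 6.1. For Borel $B\subseteq Q$, write $K\Vdash B$ if $\pi^{-1}(B)$ is comeager in $\Omega_K$. This relation has four properties.

1. If $K\Vdash B$ and $L\subseteq K$ belongs to $\mathbb P_{\mathbb F}$, then $L\Vdash B$.
2. If $K\Vdash B$ and $g\in\mathcal H(Q)$, then $g(K)\Vdash g(B)$.
3. If $K\Vdash B$ and $K\Vdash B'$, then $K\cap B\cap B'\ne\emptyset$.
4. A Borel set $B$ lies outside $\mathcal I_{\mathbb F}$ if and only if $K\Vdash B$ for some $K$.

The first two are immediate. Property 3 and the "if" part of property 4 follow from the Baire theorem. For the "only if" part, the non-meager Borel set $\pi^{-1}(B)$ is comeager in a basic open set determined by an initial segment $(K_0,\dots,K_m)$. Deleting that segment is a homeomorphism onto $\Omega_{K_m}$ that preserves $\pi$. So $K_m\Vdash B$.

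Thus $\mathcal I_{\mathbb F}$ is a $\sigma$-ideal with Borel base, is preserved by homeomorphisms, and does not contain $Q$. Lemma 6.1 and properties 1, 3 and 4 give $\mathcal B\subseteq\mathcal I_{\mathbb F}$. By Tumarkin's enlargement theorem, every zero-dimensional subset of $Q$ lies in a zero-dimensional $G_\delta$-set, and such a set belongs to $\mathcal B$. Hence $\sigma\mathcal D_0\subseteq\sigma\mathcal B\subseteq\mathcal I_{\mathbb F}$.

Let $Y$ be closed. If $K\subseteq Y$ for some $K\in\mathbb P_{\mathbb F}$, then $K\Vdash Y$. Conversely, suppose $K\Vdash Y$, and take the minimal set $L\subseteq K$ from the proof of Lemma 6.1. If $L\setminus Y$ were non-empty, it would contain a member of $\mathbb P_{\mathbb F}$, contradicting properties 1 and 3. So $L\subseteq Y$. This proves the assertion about closed sets.

It remains to prove maximality. Let $B\notin\mathcal I_{\mathbb F}$ be Borel, and choose $K\Vdash B$. Let $\Gamma$ be a countable dense subset of $\mathcal H(Q)$, and put
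$$B'=Q\setminus\bigcup_{g\in\Gamma}g(B).$$
Suppose $B'\notin\mathcal I_{\mathbb F}$, and choose $L\Vdash B'$. By Lemma 6.2, there is $g\in\Gamma$ with $g(K)\cap L\in\mathbb P_{\mathbb F}$. Then $g(K)\cap L\Vdash g(B)$ and $g(K)\cap L\Vdash B'$. This contradicts property 3.

Hence $B'\in\mathcal I_{\mathbb F}$. Any $\sigma$-ideal that is preserved by homeomorphisms and contains $\mathcal I_{\mathbb F}\cup\{B\}$ must therefore contain $Q$. ∎

### 6.3. Dependence on the characteristic

The following construction adapts the method of the generalized Eilenberg–Borsuk theorem of Dranishnikov [D] and Dranishnikov–Dydak [DD].

**Lemma 6.4.** *For every prime $p$ there is $Y\in\mathbb P_{\mathbb F_p}$ that contains no member of $\mathbb P_{\mathbb F}$ for any field $\mathbb F$ of characteristic different from $p$.*

*Proof.* **Step 1: an extension.** Let $M=S^1\cup_pe^2$ be the mod $p$ Moore space, and let $CM\supseteq M$ be its cone. Let $D\subseteq\mathbb C$ be the closed unit disc, and put $q=p^2$. The space
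$$\Lambda=(M\times D)\cup(CM\times S^1)$$
is the join $M*S^1$. Define $\theta:\Lambda\to\Lambda$ by $\theta(y,z)=(y,z^q)$.

This map is homotopic to the join of $\mathrm{id}_M$ with the degree $q$ map of $S^1$. Under the natural homotopy equivalence $M*S^1\simeq\Sigma^2M$, it represents $q$ times the identity in the group $[\Sigma^2M,\Sigma^2M]$.

For any pointed space $X$, the cofibre sequence of $M$ gives an exact sequence
$$\pi_4(X)\xrightarrow{p}\pi_4(X)\to[\Sigma^2M,X]\to\pi_3(X)\xrightarrow{p}\pi_3(X).$$
Thus $p^2$ annihilates $[\Sigma^2M,X]$, and $\theta$ is null-homotopic. By the homotopy extension property, it extends to a continuous map $\Theta:CM\times D\to\Lambda$.

**Step 2: construction of $Y$.** Put
$$z_n(x)=(4x_n-2)+\mathrm i(4x_{n+1}-2),\qquad V_n=\{x\in Q:|z_n(x)|>1\}.$$
Let $w_n:Q\to D$ be $z_n$ followed by the radial retraction of $\mathbb C$ onto $D$.

Choose a copy $A_0\subseteq Q$ of $M$ and a homeomorphism $f_0:A_0\to M$. Suppose a closed set $A_n$ and a continuous map $f_n:A_n\to M$ are given. Since $CM$ is an absolute retract, $f_n$ extends to $F_n:Q\to CM$. Write
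$$\Theta\circ(F_n,w_n)=(F'_n,v_n).$$
Then $F'_n=f_n$ on $A_n$, and $v_n=w_n^q$ on $V_n$. The closed set $A'_n=(F'_n)^{-1}(M)$ contains $A_n$, and $v_n$ maps $Q\setminus A'_n$ into $S^1$.

Since $M$ is an absolute neighbourhood retract, $F'_n|A'_n$ extends to a map $f_{n+1}:A_{n+1}\to M$ on a closed neighbourhood $A_{n+1}$ of $A'_n$.

We have $A_n\subseteq\operatorname{int}A_{n+1}$. Hence $Y=Q\setminus\bigcup_nA_n$ is closed, and $\bigcup_nf_n$ is continuous. It follows that $A_0$ is a retract of $Q\setminus Y$. Since $H_1(M;\mathbb F_p)\ne0$,
$$H_2(Q|Y;\mathbb F_p)\cong H_1(Q\setminus Y;\mathbb F_p)\ne0.$$
So $Y\in\mathbb P_{\mathbb F_p}$. Also $v_n(Y)\subseteq S^1$ for every $n$.

**Step 3: other characteristics.** Now use coefficients in a field $\mathbb F$ of characteristic different from $p$. Suppose $K\subseteq Y$ is closed and $0\ne\alpha\in H^k(Q|K)$. Choose $U$ as in (a), and choose $n$ such that $U$ depends only on coordinates below $n$.

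Let $u$ generate $H^2(D,D\setminus\{0\})$. The open set $O=\{x:v_n(x)\ne0\}$ contains $Y\cup V_n$. Put $\beta=v_n^*u\in H^2(Q,O)$.

The straight-line homotopy between $v_n$ and $w_n^q$ is constant on $V_n$. So $\beta$ restricts on $(Q,V_n)$ to $q\,w_n^*u$. This class is non-zero: $q\ne0$ in $\mathbb F$, and $w_n$ induces homotopy equivalences $Q\to D$ and $V_n\to D\setminus\{0\}$.

By (b), $\alpha\smile\beta$ has non-zero restriction to $(Q,U\cup V_n)$. But $K\subseteq O$, so
$$\alpha\smile\beta\in H^{k+2}\big(Q,(Q\setminus K)\cup O\big)=H^{k+2}(Q,Q)=0.$$
This is a contradiction. ∎

**Proof of Theorem C.** Put $\mathcal I_0=\mathcal I_{\mathbb Q}$ and $\mathcal I_p=\mathcal I_{\mathbb F_p}$ for primes $p$. By Proposition 6.3, these ideals are maximal and contain $\sigma\mathcal B\supseteq\sigma\mathcal D_0$. They contain the comeager set $(\mathbb I\setminus\mathbb Q)^\omega$, so they differ from $\mathcal M$.

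For each prime $p$, Proposition 6.3 shows that the set $Y$ of Lemma 6.4 lies outside $\mathcal I_p$ and belongs to $\mathcal I_r$ for every $r\ne p$. Thus the ideals are pairwise distinct. Being maximal, they are pairwise incomparable, so their common subideal $\sigma\mathcal B$ is properly contained in each. ∎
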